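# 3-moves and the fourth skein module beyond 3-algebraic links and Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Tsukamoto proved that 3-algebraic links reduce to trivial links, both by 3-moves and in the fourth skein module. We extend the first statement to a class containing all 4-algebraic links with determinant not divisible by 9. We extend the second to all links when the coefficients are generic. Our main result is a new 3-move invariant, defined by a derivative of the Jones polynomial, which takes infinitely many values on knots whose third Burnside group is free. It separates the doubled Borromean rings from the Chen link with a trivial component added, answering a question of Przytycki. The same method disproves the $t_3,\bar t_4$ conjecture.

## 1. Introduction

Links are nonempty and, except in Theorem D, unoriented. A *3-move* inserts or deletes three half-twists on two parallel strands. We write $\sim$ for the resulting equivalence, and call a link *3-trivial* if it is equivalent to a trivial link. Let $\Sigma(L)$ be the double branched cover of $L$, and put $d(L)=\dim H_1(\Sigma(L);\mathbb F_3)$. Then $L$ has $3^{d(L)+1}$ Fox 3-colorings.

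The *$n$-algebraic tangles* are generated from $n$-tangles with at most one crossing by rotation and horizontal composition. Their crossingless closures are the *$n$-algebraic links*. The *fourth skein module* $\mathcal S_4(S^3)$ over a commutative ring $R$ is generated by framed links, with relations
$$b_0L_0+b_1L_1+b_2L_2+b_3L_3=0,\qquad L^{(1)}=aL.$$
Here $L_k$ has $k$ added half-twists, $L^{(1)}$ has an added framing twist, and $a,b_0,b_3$ are units.

### Known results

Przytycki and Tsukamoto [PT, Theorems 8.3 and 8.4] proved that 3-algebraic links lie in the span of trivial links in $\mathcal S_4(S^3)$ and are 3-trivial. The following links are also known to be 3-trivial:

- the $(4,5)$-algebraic links, in which one factor of each composition has at most five crossings [T];
- the closed 5-braids outside one exceptional class [C];
- all links with at most 19 crossings [B1], where the 20-crossing links are also classified.

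The exceptional class is that of the *Chen link*. It is represented by the closure $\hat z$ of $z=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}\in B_5$.

Dąbkowski and Przytycki [DP] disproved the Montesinos–Nakanishi conjecture that all links are 3-trivial. They used the *Burnside group* $B_L=\pi_1\Sigma(L)/\langle x^3\rangle$. For a 3-trivial link this is a free group of exponent 3. It is not free for $\hat z$ or for the 2-parallel $L_{2BR}$ of the Borromean rings. Both links are 4-algebraic up to 3-moves [T; PT, §8.1].

To my knowledge, no link with free Burnside group has been shown not to be 3-trivial. Przytycki [P2, footnote 15] asked whether $L_{2BR}\sim\hat z\sqcup\bigcirc$; both Burnside groups have order $3^{21}$.

### New results

Put $\zeta=e^{\pi i/3}$, $\theta=\zeta-\zeta^{-1}=\sqrt{-3}$, $\mathcal O=\mathbb Z[\zeta]$ and $\partial=t\,\frac{d}{dt}$. Let $W_L\in\mathbb Z[t^{\pm1}]$ be the Jones polynomial of $L$ multiplied by any $\pm t^{k/2}$ that makes its exponents integral. Define
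$$\lambda(L)=\frac{\partial W_L}{W_L}(\zeta)-d(L)\frac{\zeta}{1+\zeta}\ \in\ \mathcal O[\tfrac13]/\mathcal O\cong(\mathbb Z/3^\infty)^2 .$$

**Theorem A.**

1. *$\lambda$ is invariant under 3-moves, additive under connected sum, and zero on trivial links. Taking the mirror image replaces $\lambda$ by $-\bar\lambda$.*
2. *$\lambda(\hat z)=1/\theta$ and $\lambda(L_{2BR})=2/\theta$. Hence $L_{2BR}\not\sim\hat z\sqcup\bigcirc$.*
3. *Every element of $\mathcal O[\frac13]/\mathcal O$ equals $\lambda(K)$ for some knot $K$ with free Burnside group.*
4. *The closure of the 7-braid $[(\sigma_1\sigma_2\sigma_3\sigma_4)^{10},(\sigma_3\sigma_4\sigma_5\sigma_6)^{10}]$ has free Burnside group and is not 3-trivial.*

So the Montesinos–Nakanishi conjecture fails even when the Burnside obstruction vanishes. By adding trivial components, we see that the number of 3-move classes with free Burnside group of rank $d$ tends to infinity with $d$. A knot with $\lambda=1/3$ is not equivalent to its mirror image, although the two have the same Burnside group.

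The next two theorems extend the theorem of [PT] directly. Say that a 4-tangle has *ring type* if its 3-colorings that vanish at the right endpoints restrict, at the left endpoints, to exactly the three constant vectors. Four parallel strands encircled by a ring are an example.

**Theorem B.** *A 4-algebraic link $L$ is 3-trivial in each of the following cases.*

1. *It has a construction in which two tangles of ring type are never composed. This includes all 3-algebraic links.*
2. *$d(L)\le1$. This holds whenever $9\nmid\det L$.*

**Theorem C.** *Let $\mathfrak a=(b_0b_1-b_2b_3,\ ab_0^3+b_3^3)\subset R$. For every link $L$ there is $N$ such that $\mathfrak a^NL$ lies in the span of trivial links. In particular, if $\mathfrak a=R$, then trivial links generate $\mathcal S_4(S^3)$.*

This proves [PT, Conjecture 3.2(i)] throughout the "generic case" of [PT, §5], where $b_0b_1-b_2b_3$ is a unit. It also makes the isomorphism with the Kauffman skein module in [PT, Proposition 5.5(b)] unconditional.

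For oriented links, a *$t_3$-move* adds three half-twists on parallel strands, and a *$\bar t_4$-move* adds four on antiparallel strands. It was conjectured that these moves and their inverses reduce every link to a trivial link [P1; PT, Conjecture 9.5(ii)]. The companion $t_3,\bar t_6$ conjecture is false [DP; Liu], but I know of no earlier resolution of this one.

**Theorem D.** *Replace each component of the positive Hopf link by three coherently oriented, zero-framed parallel copies. The resulting link is not $t_3,\bar t_4$ equivalent to a trivial link.*

We do not classify links up to 3-moves. Theorem B(2) fails for $d=4$, by the Chen link, and we leave $d=2,3$ open. Theorem C says nothing about the polynomial invariants conjectured in [PT], for which $\mathfrak a=0$.

## 2. Proof of Theorem A(1)

Let $\operatorname{val}$ be the $\theta$-adic valuation, so $\operatorname{val}(1+\zeta)=1$ and $\operatorname{val}(3)=2$. Put $\Phi=t^2-t+1$. Then
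$$\Phi(\zeta)=0,\qquad \partial\Phi(\zeta)=\zeta\theta,\qquad\Phi(-1)=3.$$

Lickorish and Millett [LM] proved that $|W_L(\zeta)|^2=3^{d(L)}$. Hence $W_L(\zeta)$ is a unit of $\mathcal O$ times $\theta^{d(L)}$. Multiplying $W_L$ by $\pm t^k$ adds $k$ to $\partial W_L/W_L$. Thus $\lambda$ is well defined and independent of orientations.

Now $\lambda(L)$ is the value at $\zeta$ of $\partial\log\bigl(W_L/(1+t)^{d(L)}\bigr)$. Up to factors $\pm t^k$, the quotient $W_L/(1+t)^{d(L)}$ is multiplicative under connected sum, equals 1 on trivial links, and undergoes $t\mapsto t^{-1}$ under mirroring. It remains to prove invariance.

Let $L_3$ arise from $L_0$ by a 3-move, and let $L_\infty$ be the other crossingless filling of the same disk. With $t=A^{-4}$, the Kauffman bracket satisfies
$$\langle L_3\rangle=A^3\langle L_0\rangle+A\,\Phi(t)\langle L_\infty\rangle$$
(compare [P1]). Hence $W_{L_3}=\pm t^jW_{L_0}\pm t^k\Phi W_{L_\infty}$ for some integers $j,k$. It follows that $d(L_3)=d(L_0)$ and
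$$\frac{\partial W_{L_3}}{W_{L_3}}(\zeta)-\frac{\partial W_{L_0}}{W_{L_0}}(\zeta)=j\pm\zeta^{k-j+1}\,\theta\,\frac{W_{L_\infty}(\zeta)}{W_{L_0}(\zeta)} .$$
The colorings of $L_0$ that give the two strands equal colors form a subspace of codimension at most one, and they also color $L_\infty$. Thus $d(L_\infty)\ge d(L_0)-1$, and the right side lies in $\mathcal O$. ∎

## 3. Proof of Theorem A(2)

Put $y=t+2+t^{-1}$, so $y(\zeta)=3$ and $\partial y(\zeta)=\theta$.

Let $n=2g+1\ge5$, and let $U_i$ be the cup-cap generators of the Temperley–Lieb algebra. Let $\mathcal T_n$ be the $\mathbb Z[t^{\pm1}]$-algebra generated by $E_i=A^{-2}U_i$. It is free on rescaled crossingless diagrams, and its defining relations are
$$E_i^2=-(1+t)E_i,\qquad E_iE_{i\pm1}E_i=tE_i,\qquad E_iE_j=E_jE_i\quad(|i-j|>1).$$
We map $B_n$ to $\mathcal T_n$ by $\sigma_i\mapsto1+E_i$ and use the same letter for a braid and its image.

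The bracket of the closure, normalized to 1 on a circle, is a trace $\operatorname{tr}$ on $\mathcal T_n$. Since $n$ is odd, its values lie in $\mathbb Z[t^{\pm1}]$. We have $\operatorname{tr}1=y^g$, and we may take $W_{\hat\beta}=\operatorname{tr}\beta$.

Put $\tilde z=t^{-16}z$, a central element of $\mathcal T_5$. Over $\mathbb Q(t)$, the algebra $\mathcal T_5$ is a product of three matrix algebras, with the following standard data [J].

| Matrix size | 5 | 4 | 1 |
|---|---|---|---|
| Weight in $\operatorname{tr}$ | $1$ | $t+t^{-1}$ | $t^2+1+t^{-2}$ |
| Value of $\tilde z$ | $1$ | $t^{-6}$ | $t^{-16}$ |

Therefore we may take
$$W_{\hat z}=5+4t^{-6}(t+t^{-1})+t^{-16}(t^2+1+t^{-2}).$$
At $\zeta$ this equals 9, so $d(\hat z)=4$, and $\partial W_{\hat z}(\zeta)=-27+3\theta$. Subtracting $\partial\log y^2=2\theta/3$ gives
$$\lambda(\hat z)=-3-\theta/3\equiv1/\theta .$$

For $L_{2BR}$, write $\{k\}=t^{k/2}-t^{-k/2}$ and $[k]=\{k\}/\{1\}$. Let $V_i$ be the $(i+1)$-dimensional color. By Habiro [H, Corollary 14.2], the zero-framed Borromean rings colored $V_i,V_j,V_k$ have invariant
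$$\sum_{p=0}^{\min(i,j,k)}(-1)^p{i+1+p\brack2p+1}{j+1+p\brack2p+1}{k+1+p\brack2p+1}(\{p\}!)^2\,\frac{\{2p+1\}!}{\{1\}} .$$
Since $V_1\otimes V_1=V_0\oplus V_2$, we sum this over $i,j,k\in\{0,2\}$. Up to a monomial factor, $[2]\,W_{L_{2BR}}$ is therefore
$$y^3-[4]^3\{1\}^2\{2\}\{3\}+\{1\}^2\{2\}^3\{3\}\{4\}\{5\}=y^3+D(y),$$
where
$$D(y)=y^2(y-1)(y-2)(y-4)^2\bigl((y-4)^2(y^2-3y+1)-(y-2)^2\bigr).$$
We have $D(3)=0$ and $D'(3)=-18$. Hence $d(L_{2BR})=5$ and
$$\lambda(L_{2BR})=-18\theta/27=2/\theta .$$
Adding a trivial component does not change $\lambda$, and $1/\theta\notin\mathcal O$. ∎

## 4. Proof of Theorem A(3) and A(4)

We control derivatives at $t=\zeta$ by leading terms at $t=-1$, using $\zeta\equiv-1\pmod\theta$. Put $u=t+1$, and let $\mathcal N$ be the normal closure of $z$ in $B_n$, where $n=2g+1$.

**Lemma 1.** *If $\gamma\in[\mathcal N,\mathcal N]$, then $(\operatorname{tr}\gamma)(\zeta)=3^g$, and $B_{\hat\gamma}$ is the free group of exponent 3 and rank $2g$.*

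*Proof.* At $t=\zeta$ the algebra $\mathcal T_5$ is semisimple, since $[1],\dots,[5]\ne0$. As $\zeta^6=1$, the table shows that $\tilde z-1$ is a multiple of the Jones–Wenzl idempotent $p$ of the one-dimensional block.

For $x\in\mathcal T_n$, closing the last $n-5$ strands shows that $\operatorname{tr}(xp)$ is a multiple of $\zeta^2+1+\zeta^{-2}=0$. So $\operatorname{tr}$ vanishes on the ideal generated by $p$. Modulo this ideal, conjugates of $z$ are scalars, so $\gamma\equiv1$. This proves the first claim.

The manifold $\Sigma(\hat\gamma)$ is an open book. Its page is the double branched cover of the disk, whose fundamental group $\pi$ is free of rank $2g$. Thus $\pi_1\Sigma(\hat\gamma)$ is $\pi$ modulo the relations $\gamma_*(x)=x$.

Write $\pi=\pi_{(1)}\supset\pi_{(2)}\supset\cdots$ for the lower central series. By the chain relation, $z$ lifts to a Dehn twist about a separating curve. So $\mathcal N$ acts trivially on $\pi/\pi_{(3)}$. By [An], $[\mathcal N,\mathcal N]$ then acts trivially on $\pi/\pi_{(5)}$. Groups of exponent 3 have nilpotency class at most 3 [LW], so all the relations already hold in $\pi/\langle x^3\rangle$. ∎

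### The algebra at $t=-1$

Let $H=\mathbb Z^{2g}$ have basis $f_1,\dots,f_{2g}$. Give it the symplectic form with $\langle f_i,f_{i+1}\rangle=1$ and nonadjacent vectors orthogonal. The generator $\sigma_i$ acts by the transvection $x\mapsto x+\langle x,f_i\rangle f_i$. By A'Campo [AC], the image of $B_n$ contains the level 2 subgroup of $\mathrm{Sp}(H)$. It is therefore Zariski dense, and it maps onto $\mathrm{Sp}(H/kH)$ for odd $k$.

Let $\iota_i$ be contraction with $\langle\cdot,f_i\rangle$ on the exterior algebra $\bigwedge H$. The operators $\rho(E_i)=f_i\wedge\iota_i$ satisfy the relations of $\mathcal T_n$ at $t=-1$, and $\rho(\sigma_i)$ is the map induced by the transvection. This is the free-fermion model; compare [KS]. Write $\operatorname{str}$ for the supertrace on $\bigwedge H$.

**Lemma 2.** *At $t=-1$ we have $\operatorname{tr}=\pm\operatorname{str}\circ\rho$, with a sign depending only on $n$.*

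*Proof.* A trace on a quotient of the Hecke algebra is determined by its values on products $\beta$ of distinct generators $\sigma_i$ [GP]. We have $\operatorname{str}\rho(\beta)=\det(1-\beta|_H)$.

If $\beta$ has fewer than $2g$ letters, this determinant vanishes by rank, and $\operatorname{tr}\beta$ vanishes at $-1$ because $\hat\beta$ is split. The products of all $2g$ generators are conjugate to one another. Their closure is the unknot, and both values are $\pm1$. ∎

Choose a symplectic basis $a_i,b_i$ of $H$ such that the planes $P_i=\langle a_i,b_i\rangle$ satisfy $P_1\oplus P_2=\langle f_1,\dots,f_4\rangle$. Then
$$\textstyle\bigwedge H=\bigotimes_i(Q_i\oplus P_i),\qquad Q_i=\langle1,\ a_i\wedge b_i\rangle .$$
Let $\Pi_i$ project the $i$th factor onto $Q_i$. After complexifying, let $X_i^1,X_i^2,X_i^3$ act by the Pauli matrices on $Q_i$ and by zero on $P_i$. Operators with different subscripts commute, and each $\Pi_i$ commutes with all of them. On a single factor,
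$$[X^a,X^b]=2\sqrt{-1}\sum_c\epsilon_{abc}X^c,\qquad\operatorname{str}(X^aX^b)=2\delta_{ab}.\tag{1}$$
For $i\ne j$, define
$$C_{ij}=6\Pi_i+6\Pi_j+4\sum_aX_i^aX_j^a .$$

**Lemma 3.** *We have $\tilde z=1+uC$ with $C\in\mathcal T_5$ and $\rho(C)=C_{12}$.*

*Proof.* As an $\mathrm{Sp}_4$-module, $\bigwedge(P_1\oplus P_2)\otimes\mathbb Q$ has three isotypic parts:

- the symmetric tensors in $Q_1\otimes Q_2$, which are invariant;
- the odd part, which is two copies of the standard module;
- the 5-dimensional module spanned by $P_1\otimes P_2$ and the antisymmetric tensors in $Q_1\otimes Q_2$.

By Zariski density, $\mathcal T_5$ at $t=-1$ has absolutely irreducible modules of dimensions $1,4,5$. Its dimension is $42=1+16+25$, so it is split semisimple over $\mathbb Q$. Its matrix decomposition therefore lifts to $\mathbb Q[[u]]$.

We have $t^{-6}=1+6u+\cdots$ and $t^{-16}=1+16u+\cdots$. So the table gives $\tilde z\equiv1\pmod u$, and this holds integrally because $\mathcal T_5$ is free. It also shows that $\rho(C)$ acts on the three parts by $16$, $6$ and $0$ respectively.

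On $Q_1\otimes Q_2$, the operator $\sum_aX_1^aX_2^a$ equals $1$ on symmetric tensors and $-3$ on antisymmetric tensors. Thus $C_{12}$ acts by the same three scalars. Neither operator involves the remaining tensor factors. ∎

**Lemma 4.** *Let $\gamma_1,\dots,\gamma_r\in[\mathcal N,\mathcal N]$, with $r\ge1$ and $\gamma_s=1+u^{k_s}Y_s$ in $\mathcal T_n$. Put $\kappa=\sum k_s$, and let $\gamma_S$ be the ordered product over $S\subset\{1,\dots,r\}$. If $9\nmid\operatorname{str}\rho(Y_1\cdots Y_r)$, then*
$$\sum_S(-1)^{r-|S|}\lambda(\hat\gamma_S)$$
*is represented by a number of valuation $\kappa+1-2g$.*

*Proof.* Let $F=\operatorname{tr}\prod_s(\gamma_s-1)=u^\kappa\operatorname{tr}(Y_1\cdots Y_r)$. By Lemma 1, $F(\zeta)=0$ and the displayed sum equals $\partial F(\zeta)/3^g$.

Write $F=u^\kappa\Phi G$ with $G\in\mathbb Z[t^{\pm1}]$. By Lemma 2, $3G(-1)$ is not divisible by 9. Since $G(\zeta)\equiv G(-1)\pmod\theta$, we get $\operatorname{val}G(\zeta)=0$. Hence $\partial F(\zeta)=(1+\zeta)^\kappa\zeta\theta\,G(\zeta)$ has valuation $\kappa+1$. ∎

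### Proof of A(3)

The values of $\lambda$ on links with free Burnside group are closed under addition, by connected sum. They lie in a torsion group, so they form a subgroup. Each quotient $\theta^{-j}\mathcal O/\theta^{1-j}\mathcal O$ has order 3. It therefore suffices to find an element of every negative valuation in this subgroup. Links can then be replaced by knots, because a 3-move between different components merges them.

For $i\ne j$, take a permutation of the indices of the symplectic basis that sends $1,2$ to $i,j$. Choose a braid $\beta_{ij}$ acting as this permutation on $H/9H$, and put $z_{ij}=\beta_{ij}z\beta_{ij}^{-1}$. By Lemma 3,
$$z_{ij}=t^{16}(1+uC'_{ij}),\qquad\rho(C'_{ij})\equiv C_{ij}\pmod 9 .$$
The group commutator of invertible elements $1+u^pY$ and $1+u^qY'$, with $p,q\ge1$, is $1+u^{p+q}[Y,Y']$ modulo $u^{p+q+1}$. For distinct indices $i,j,k,l$, formula (1) gives
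$$[C_{ij},C_{jk}]=-32\sqrt{-1}\sum\epsilon_{abc}X_i^aX_j^bX_k^c,\tag{2}$$
$$[[C_{ij},C_{jk}],C_{kl}]=256\sum\epsilon_{abe}\epsilon_{edc}X_i^aX_j^bX_k^cX_l^d.\tag{3}$$

Let $\Gamma_m$ be obtained from the theta graph by replacing a vertex with a triangle $m-1$ times. It is a cubic graph with $2m$ vertices and $3m$ edges, and it is simple for $m\ge2$. A proper 3-edge-coloring extends uniquely over each new triangle, and every coloring of the new graph arises in this way. So $\Gamma_m$ has exactly six proper 3-edge-colorings, which differ by permutations of the colors.

We apply Lemma 4 to two lists of braids.

- **First list** ($m\ge1$). Index the planes by the edges, so $g=3m$. For each vertex, with incident edges $i,j,k$, take $[z_{ij},z_{jk}]$. Here $\kappa=4m$.
- **Second list** ($m\ge2$). Choose an edge, with adjacent edges $i,j$ at one end and $k,l$ at the other. Index the planes by all edges except the chosen one, so $g=3m-1$. For its two ends take the single braid $[[z_{ij},z_{jk}],z_{kl}]$, and treat the other vertices as before. Here $\kappa=4m-1$.

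Modulo 9, the supertrace in Lemma 4 is that of a product of operators (2) and (3), in which each plane occurs exactly twice. By (1), this integer is a power of 2, times a fourth root of unity, times Penrose's signed count
$$\sum_{\text{proper 3-edge-colorings of }\Gamma_m}\ \prod_{\text{vertices}}\epsilon_{abc}.$$
The six terms are equal, because the number of vertices is even. So the integer is $\pm6$ times a power of 2, and is not divisible by 9.

Lemmas 1 and 4 now give elements of our subgroup of valuation $1-2m$ for $m\ge1$, and of valuation $2-2m$ for $m\ge2$. These are all the negative integers. ∎

### Proof of A(4)

Let $z'=(\sigma_3\sigma_4\sigma_5\sigma_6)^{10}$, which is conjugate to $z$ in $B_7$, and let $\gamma=[z,z']$. The Burnside group of $\hat\gamma$ is free by Lemma 1. Take the symplectic basis
$$(a_1,b_1)=(f_1,f_2+f_4),\quad(a_2,b_2)=(f_3,f_4),\quad(a_3,b_3)=(f_1+f_3+f_5,f_6).$$

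The operator $C_{12}$ commutes with the stabilizer of $P_1\oplus P_2$ in $\mathrm{Sp}(H\otimes\mathbb R)$. Its conjugates therefore depend only, and continuously, on the image of that subspace. The first-order operator $C'$ of $t^{-16}z'$ is the conjugate belonging to
$$\langle f_3,\dots,f_6\rangle=P_2\oplus\langle a_3-a_1,b_3\rangle .$$
The symplectic map $a_1\mapsto sa_1$, $b_1\mapsto s^{-1}b_1$ commutes with $C_{12}$. It conjugates $C'$ to an operator that tends to $C_{23}$ as $s\to0$. Hence
$$\operatorname{str}\bigl([C_{12},C']^2\bigr)=\operatorname{str}\bigl([C_{12},C_{23}]^2\bigr)=-6\cdot2^{13}.$$
Lemma 4, applied to the list $\gamma,\gamma^{-1}$, shows that $\lambda(\hat\gamma)+\lambda(\widehat{\gamma^{-1}})$ has valuation $-1$. These two links are mirror images, so $\lambda(\hat\gamma)\ne0$. ∎

## 5. Proof of Theorem B

We use the symplectic description of colorings due to Dymara, Januszkiewicz and Przytycki; see [P2, §2]. Part (1) is close in spirit to Tsukamoto's theorem [T].

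Number the endpoints of a 4-tangle cyclically, with $1,\dots,4$ on the left and $5,\dots,8$ on the right. Put
$$\mathbb V=\Bigl\{x\in\mathbb F_3^8:\sum(-1)^ix_i=0\Bigr\}\big/\text{constants}.$$
Let $f_i$ be the indicator vector of $\{i,i+1\}$. Then $f_1,\dots,f_6$ is a basis, $f_7=-f_1-f_3-f_5$, and $\langle x,f_i\rangle=x_i-x_{i+1}$ defines a symplectic form. Let $\mathcal L(T)\subset\mathbb V$ be the space of boundary values of colorings of $T$. It is invariant under 3-moves.

Let $\sigma_i$ act on tangles by twisting the endpoints $i,i+1$. It acts on $\mathcal L(T)$ by the transvection $\tau_{f_i}$. Let $e_i$ be the operation that joins these two endpoints and inserts a new small arc in their place.

Let $T_0$ be the crossingless tangle with arcs $12,34,56,78$. A tangle is *rational* if it is the image of $T_0$ under a mapping class of the sphere with eight marked points. It is *standard* if it is equivalent to a rational tangle together with split trivial circles. Tangles with at most one crossing are standard.

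**Lemma 5.** *$\mathcal L$ is a bijection from 3-move classes of rational 4-tangles to Lagrangians in $\mathbb V$.*

*Proof.* The symmetries of $T_0$ are transitive on its endpoints. So the rational tangles form a single orbit of $B_7=\langle\sigma_1,\dots,\sigma_6\rangle$.

The kernel of the surjection $B_7\to\mathrm{Sp}(\mathbb V)$ is normally generated by $\sigma_1^3$, $(\sigma_1\sigma_2)^6$ and $z$ ([As]; see [BH, §1] for this form). The first acts by a 3-move. The second is a product of conjugates of $\sigma_1^{\pm3}$, since $B_3/\langle\langle\sigma_1^3\rangle\rangle=\mathrm{SL}_2(\mathbb F_3)$. On the sphere we have $z=(\sigma_6\sigma_7)^6$, since both are the square of the same Dehn twist. Thus the action on 3-move classes factors through $\mathrm{Sp}(\mathbb V)$.

Write the elements of $\mathcal L(T_0)$ as $(a,a,b,b,c,c,0,0)$. The following braids fix $T_0$:

- $\sigma_2\sigma_1\sigma_3\sigma_2$ and $\sigma_4\sigma_3\sigma_5\sigma_4$, which generate the permutations of $a,b,c$;
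- $\sigma_2\sigma_1^2\sigma_2$, which sends $a$ to $-a-b$;
- $\sigma_6\sigma_5^2\sigma_6$, which sends $c$ to $-c$.

Their actions generate $\mathrm{GL}(\mathcal L(T_0))$. The braid $\sigma_1$ also fixes $T_0$, and conjugating it gives all transvections along vectors of $\mathcal L(T_0)$. These transvections generate the pointwise stabilizer of $\mathcal L(T_0)$. So the stabilizer of the class of $T_0$ is the whole stabilizer of $\mathcal L(T_0)$. ∎

We need one fact of linear algebra.

$(*)$ *Let $M$ be the span of $f_1,f_2,f_3$, or of $f_5,f_6,f_7$, or of $f_3,\dots,f_7$. The transvections along the listed vectors generate the pointwise stabilizer of $M^\perp$.*

To see this, write $M=U\oplus\langle w\rangle$, where $U$ is spanned by all listed vectors but the last, and $w$ spans the radical. The stabilizer is the semidirect product of $\mathrm{Sp}(U)$ and a Heisenberg group with abelianization $U$. The transvections other than the last generate $\mathrm{Sp}(U)$. Conjugating the last one gives $\tau_{x+w}$ for all $0\ne x\in U$. The elements $\tau_{x+w}\tau_x^{-1}$ generate the abelianization of the Heisenberg group, and hence the group itself.

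Write $\widehat T$ for the braid-like closure of $T$.

**Lemma 6.** *Let $S$ and $T$ be standard.*

1. *Each $e_iT$ is standard.*
2. *$ST$ is standard, unless possibly both factors have ring type.*
3. *$\widehat{ST}$ is 3-trivial.*

*Proof.* We may ignore split trivial circles.

(1) By rotation, take $i=1$. The group $\langle\sigma_3,\dots,\sigma_7\rangle$ commutes with $e_1$, and by $(*)$ it maps onto the stabilizer of $f_1$. By Witt's theorem it has two orbits on Lagrangians, according to whether they contain $f_1$. By Lemma 5 we may therefore assume that $T$ is $T_0$ or the crossingless tangle with arcs $14,23,56,78$. In both cases $e_1T$ is crossingless.

(2) By (1), it suffices to show that a rational $T$ not of ring type is equivalent to a product of braids and cup-cap tangles $U_i$. Put
$$M=\langle f_1,f_2,f_3\rangle,\qquad M'=M^\perp=\langle f_5,f_6,f_7\rangle,\qquad w=f_1+f_3 .$$
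Then $M\cap M'=\langle w\rangle$. Write $\mathcal L=\mathcal L(T)$. Ring type means $\mathcal L\cap M=\langle w\rangle$. Since $\mathcal L$ is Lagrangian, $\dim\mathcal L\cap M=\dim\mathcal L\cap M'$.

Suppose first that $\mathcal L\cap M=0$. Then $\mathcal L$ is a complement of $M'$ and pairs perfectly with $M'$. The same is true for the Lagrangian of the identity braid. Identifying both with the dual of $M'$ gives a symplectic map that fixes $M'$ pointwise and carries one Lagrangian to the other. By $(*)$ and Lemma 5, $T$ is equivalent to a braid.

Otherwise, $\mathcal L\cap M$ and $\mathcal L\cap M'$ both contain vectors outside $\langle w\rangle$. By $(*)$, after multiplying by braids on both sides we may assume $f_1,f_7\in\mathcal L$. Exactly four Lagrangians contain $f_1$ and $f_7$. They belong to $U_1$, $U_1\sigma_3^{\pm1}$ and $U_1U_3$, so Lemma 5 applies again.

(3) The link is the union of two rational tangles. Moving a mapping class from one to the other, we may view it as the closure of a rational tangle $S'$ by arcs $12,34,56,78$. By (1), $e_1e_3e_5S'$ is standard. Its Lagrangian contains $f_1,f_3,f_5$, so it is equivalent to $T_0$ with trivial circles. Closing it by the arcs $23,45,67,81$ recovers our link, which is therefore 3-trivial. ∎

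**Proof of B(1).** By induction and Lemma 6(2), every tangle in the construction is standard. Lemma 6(3) then applies.

To include 3-algebraic links, add a straight fourth strand to each 3-tangle. The result never has ring type, because the two ends of that strand have equal colors. A rotation of the 3-tangle is realized by rotations of the 4-tangle and compositions with one-crossing braids. In the closure, the extra strand is absorbed into a closing arc. ∎

**Proof of B(2).** Let $\nu(T)$ be the dimension of the space of colorings of $T$ that vanish at all endpoints. Then
$$d(\widehat T)\ge\nu(T),\qquad\nu(ST)\ge\nu(S)+\nu(T).$$
The second inequality is strict if both factors have ring type: color the four middle points 1 and the outer points 0. By induction and Lemma 6(2), every 4-algebraic tangle with $\nu=0$ is standard.

We prove the following by induction on the construction of $S$: *if $S$ is 4-algebraic, $T$ is standard and $d(\widehat{ST})\le1$, then $\widehat{ST}$ is 3-trivial.* Taking $T$ crossingless gives the theorem.

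The initial case is Lemma 6(3), and a rotation of $S$ can be transferred to $T$. So let $S=S_1S_2$. One factor has $\nu=0$. We assume it is $S_2$; the other case is symmetric, with $TS_1$ in place of $S_2T$.

Thus $S_2$ is standard. If $S_2T$ is standard, apply the inductive hypothesis to the pair $S_1$, $S_2T$. Otherwise $S_2$ and $T$ both have ring type, so $\nu(S_2T)\ge1$. This forces $\nu(S_1)=0$, so $S_1$ is standard.

If $S_1$ also had ring type, the three junctions of $\widehat{S_1S_2T}$ could be given arbitrary constant colors, and then $d\ge2$. So $S_1$ does not have ring type. By Lemma 6(2), $S$ is standard, and Lemma 6(3) finishes the proof. ∎

## 6. Proof of Theorem C

We evaluate one rational tangle in two ways. This is a tangle version of the Hopf link computation in [PT, §4]. Related relations, for skein modules with an additional $L_\infty$ term, are studied in [B2].

Write $[0],[\infty],[1],[-1]$ for the four basic 2-tangles with blackboard framing. Let $h$ add a half-twist on the right, and let $v$ be its conjugate by a quarter turn. In the conventions of [PT],
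$$h[-1]=[0],\qquad h[0]=[1],\qquad h[\infty]=a^{-1}[\infty],$$
$$v[1]=[\infty],\qquad v[\infty]=[-1],\qquad v[0]=a^{-1}[0].$$
The third Reidemeister move gives $hvh=vhv$. Applying this to $[-1]$ yields
$$hv[-1]=a^{-1}v^{-1}[1].\tag{4}$$

Put $(p,q,r)=-b_3^{-1}(b_2,b_1,b_0)$. Both $h$ and $v$ satisfy $x^2=px+q+rx^{-1}$. Hence
$$v[-1]=p[-1]+q[\infty]+r[1],\qquad h[1]=p[1]+q[0]+r[-1],$$
$$r\,v^{-1}[1]=[-1]-p[\infty]-q[1].$$
Substituting in (4) and multiplying by $ar$, we obtain the local relation
$$(ar^2p+q)[1]+(ar^3-1)[-1]+(p+qr)\bigl(ar[0]+[\infty]\bigr)=0.\tag{5}$$

The first two coefficients generate $\mathfrak a$. Indeed,
$$ar^3-1=-\frac{ab_0^3+b_3^3}{b_3^3},\qquad r(ar^2p+q)-p(ar^3-1)=\frac{b_0b_1-b_2b_3}{b_3^2}.$$
A quarter turn of (5) interchanges $[1]$ and $[-1]$. So at any crossing of a diagram $D$, every element of $\mathfrak aD$ is a combination of the switched diagram and the two smoothings.

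Now use induction, first on the number of crossings and then on the number of switches needed to make $D$ descending. A descending diagram is a power of $a$ times a trivial link. ∎

## 7. Proof of Theorem D

Let $P_L(\ell)$ be the specialization of the HOMFLYPT polynomial defined by
$$\ell P_{L_+}+\ell^{-1}P_{L_-}+P_{L_0}=0,\qquad P_\bigcirc=1 .$$
By [LM], $P_L(1)$ is a power of $-2$. Define
$$\mu(L)=P_L'(1)/P_L(1)\in\mathbb Q/\mathbb Z .$$
The polynomial of a trivial link is a power of $\delta=-\ell-\ell^{-1}$, so trivial links have $\mu=0$.

**Invariance.** The skein relation gives the following formulas, as in [P1]. Adding three positive crossings on parallel strands multiplies $P_L$ by $\ell^{-3}$. Adding four positive crossings on antiparallel strands replaces $P_L$ by
$$\ell^{-4}P_L+(\ell^{-3}-\ell^{-1})P_{L'},$$
where $L'$ is obtained by smoothing one of the new crossings. So $P'(1)/P(1)$ changes by $-3$ in the first case, and by $-4-2P_{L'}(1)/P_L(1)$ in the second.

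The links $L$ and $L'$ belong to a skein triple, whose values at 1 are three powers of $-2$ with sum zero. Two of these must be equal, and the third is $-2$ times as large. Thus $P_{L'}(1)/P_L(1)\in\{1,-2,-\frac12\}$, and $\mu$ is invariant under both moves.

**Computation.** Use the framed polynomial $\ell^{\text{writhe}}P$. In its skein algebra the braid generators satisfy $s_i+s_i^{-1}+1=0$, and a positive kink equals $\ell$.

Put $J_1=1$ and $J_{k+1}=s_kJ_ks_k$. Closing the last strand of $J_{k+1}$ gives the tangle $O_k$, a ring around $k$ strands. Expanding the last letter $s_k$ gives $O_k=-O_{k-1}-\ell J_k$, with $O_0=\delta$. Therefore
$$O_3=\ell^{-1}+\ell(J_2-J_3).$$
The link in Theorem D is the closure of $O_3^3$.

The three-strand algebra is semisimple. It has two characters $s_i\mapsto\zeta^{\pm2}$, on which $O_3=\ell^{-1}\mp\theta\ell$. It also has a two-dimensional representation, in which $s_1$ has trace $-1$, $s_1s_2$ has trace $1$, and $J_2J_3=-1$. There $J_2-J_3=s_1^2+s_1^{-2}=-1$, so $O_3=\ell^{-1}-\ell$.

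Let $w_+,w_-,w_0$ be the weights of these representations in the closure trace. The closures of $1$, $s_1$, $s_1s_2$ have values $\delta^2$, $\ell\delta$, $\ell^2$. Solving for the weights gives
$$w_++w_-=1,\qquad\theta(w_+-w_-)=\ell^{-2}-\ell^2,\qquad2w_0=\ell^2+1+\ell^{-2}.$$
The framed polynomial of our link is therefore
$$w_+(\ell^{-1}-\theta\ell)^3+w_-(\ell^{-1}+\theta\ell)^3+2w_0(\ell^{-1}-\ell)^3=\ell^{-5}-4\ell^{-3}+\ell^{-1}-4\ell+2\ell^3-4\ell^5 .$$
At $\ell=1$ its value is $-8$ and its derivative is $-12$. The writhe factor changes the logarithmic derivative by an integer, so $\mu=\frac12\ne0$. ∎

## References

- [AC] N. A'Campo, *Tresses, monodromie et le groupe symplectique*, Comment. Math. Helv. 54 (1979).
- [An] S. Andreadakis, *On the automorphisms of free groups and free nilpotent groups*, Proc. London Math. Soc. 15 (1965).
- [As] J. Assion, *Einige endliche Faktorgruppen der Zopfgruppen*, Math. Z. 163 (1978).
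- [B1] R. P. Bakshi, B. A. Burton, H. Guo, D. Ibarra, G. Montoya-Vega, S. Mukherjee, J. H. Przytycki, *The Montesinos–Nakanishi 3-move conjecture for links up to 20 crossings*, arXiv:2502.17711.
- [B2] R. P. Bakshi et al., *Fundamentals of cubic skein modules*, arXiv:2511.10959.
- [BH] I. Banerjee, P. Huxford, *Generators for the level $m$ congruence subgroups of braid groups*, arXiv:2409.09612.
- [C] Q. Chen, *The 3-move conjecture for 5-braids*, in Knots in Hellas '98, World Scientific, 2000.
- [DP] M. K. Dąbkowski, J. H. Przytycki, *Burnside obstructions to the Montesinos–Nakanishi 3-move conjecture*, Geom. Topol. 6 (2002).
- [GP] M. Geck, G. Pfeiffer, *On the irreducible characters of Hecke algebras*, Adv. Math. 102 (1993).
- [H] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008); arXiv:math/0605314.
- [J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
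- [KS] L. H. Kauffman, H. Saleur, *Free fermions and the Alexander–Conway polynomial*, Comm. Math. Phys. 141 (1991).
- [Liu] W. Liu, *A lifting defect for oriented $t_3$ and $\bar t_6$ moves*, arXiv:2610.34831.
- [LM] W. B. R. Lickorish, K. C. Millett, *Some evaluations of link polynomials*, Comment. Math. Helv. 61 (1986).
- [LW] F. Levi, B. L. van der Waerden, *Über eine besondere Klasse von Gruppen*, Abh. Math. Sem. Univ. Hamburg 9 (1933).
- [P1] J. H. Przytycki, *$t_k$ moves on links*, Contemp. Math. 78 (1988); arXiv:math/0606633.
- [P2] J. H. Przytycki, *Skein module deformations of elementary moves on links*, Geom. Topol. Monogr. 4, 313–335; arXiv:math/0312527.
- [PT] J. H. Przytycki, T. Tsukamoto, *The fourth skein module and the Montesinos–Nakanishi conjecture for 3-algebraic links*, J. Knot Theory Ramifications 10 (2001); arXiv:math/0010282.
- [T] T. Tsukamoto, Ph.D. thesis, George Washington University, 2000; results as reported in [PT] and [P2].
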